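\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}

\title{A short proof that Misiurewicz exponential maps\\ have connected escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the maps $E_\lambda(z)=\lambda e^z$, $\lambda\neq0$, whose only singular value is $0$. Jarque proved that when the orbit of $0$ is finite, the points with orbit tending to infinity form a connected set. We give a short proof that needs no symbolic dynamics. It applies one elementary fact twice: a domain that contains a circle about $0$ and all forward images of $0$ has connected preimages under every iterate.
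\end{abstract}

\section{Introduction}

The dynamics of an entire function is largely governed by the orbits of its critical and asymptotic values. The exponential map $E_\lambda(z)=\lambda e^z$, $\lambda\in\C\setminus\{0\}$, has no critical values, and its one asymptotic value is the omitted value $0$. We call $\lambda$ a \emph{Misiurewicz parameter} if the orbit of $0$ is finite. Since $0$ has no preimage, this is the same as saying that $0$ is strictly preperiodic.

The \emph{escaping set}
\[
\I(E_\lambda)=\{z\in\C : E_\lambda^n(z)\to\infty\}
\]
is a dense subset of the Julia set \cite{EL}, and its topology depends on $\lambda$. For $\lambda\in(0,1/e)$ it has uncountably many components, while Rempe \cite{R1} showed that it is connected for $\lambda>1/e$. Misiurewicz maps of the sine family have disconnected escaping sets, by work of Mihaljevi\'c-Brandt \cite{MB}. Jarque \cite{J} found that the opposite holds for Misiurewicz exponential maps, and Rempe \cite{R2} then shortened his argument and extended it to many other parameters. See \cite{BeR} for a survey.

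Both proofs start from a closed connected set $K$ of non-escaping points that separates the plane. They code orbits by itineraries with respect to the preimages of a ray landing at $0$, and they must show that the itinerary of $K$ is exponentially bounded. In \cite{J} this comes from an estimate of how fast the ray spirals; that proof also needs a contraction argument in the hyperbolic metric and the classification of escaping points. In \cite{R2} it comes from bounds on the itineraries of escaping points and of the singular value, together with an induction that tracks which points are surrounded by the images of $K$.

We avoid this analysis by pulling back connected sets (Lemma~\ref{lem:pullback}). Pulling back a large disc shows that all images of $K$ meet that disc, which forces some image to be bounded. Pulling back the complement of the first bounded image then shows that $K$ does not separate the plane. This gives Jarque's theorem.

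\begin{thmA}
For every Misiurewicz parameter $\lambda$, the set $\I(E_\lambda)$ is connected.
\end{thmA}

The set $K$ and the strips of Section~\ref{sec:prelim} are taken from \cite{J}. The construction of an escaping point in Lemma~\ref{lem:bounded} is a simpler case of \cite[Proposition~3.2]{R2}, which in turn follows \cite{J}. Lemma~\ref{lem:connected}(b) plays the part of the non-periodicity of the kneading sequence in \cite[Theorem~4.3]{R2}. Lemma~\ref{lem:pullback} is a standard covering argument (see \cite{RS} on connected preimages in general), and iterated preimages of a connected set already appear in \cite{R1}. What is new here is its use in place of the study of itineraries.

\section{Preliminaries}\label{sec:prelim}

Fix a Misiurewicz parameter $\lambda$ and write
\[
E=E_\lambda,\qquad \I=\I(E),\qquad \N=\C\setminus\I,\qquad P=\{E^j(0):j\geq1\}.
\]
The sets $\I$ and $\N$ are completely invariant, and $\{0\}\cup P\subset\N$. Closures and boundaries are taken in $\C$. A closed set \emph{separates} two points if they lie in different components of its complement.

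We quote three known results. Each is also an input to the proof in \cite{J}.

\begin{Proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item[(a)] {\rm(\cite{BR,EL})} The Julia set of $E$ is $\C$.
\item[(b)] {\rm(\cite[Theorem 4.3]{SZ}; see also \cite{BL})} A dynamic ray lands at $0$. Thus there is an injective curve $\gamma:[0,\infty)\to\C$ with $\gamma(0)=0$, with $\gamma(t)\in\I$ for $t>0$, and with $\re\gamma(t)\to+\infty$ as $t\to\infty$.
\item[(c)] {\rm(\cite[Chapter V, Theorem 14.3]{N})} If a closed subset of the plane separates two points, then so does one of its components.
\end{enumerate}
\end{Proposition}

By (a) and Montel's theorem, the iterated preimages of any $w\neq0$ are dense in $\C$. Taking $w=\gamma(1)$ and $w=E(0)$, we see that $\I$ is dense and that the points with finite orbit are dense.

Let $\eta(t)$, $t>0$, be a continuous logarithm of $\gamma(t)/\lambda$. Its real part tends to $-\infty$ as $t\to0$ and to $+\infty$ as $t\to\infty$, and its imaginary part stays bounded as $t\to\infty$. The set $E^{-1}(\gamma)$ is the union of the disjoint curves $\eta+2\pi ik$, $k\in\Z$, and it is contained in $\I$ because $0$ is omitted. These curves cut the plane into \emph{strips} $S+2\pi ik$, where $S$ is the domain between $\eta$ and $\eta+2\pi i$. The map $E$ sends each strip bijectively onto $\C\setminus\gamma$.

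Given $x\in\mathbb{R}$, the two quadrants $\{\re z\geq x,\ \pm\im z>T\}$ miss $\partial S$ when $T$ is large. Neither is contained in $S$, since $E$ is injective on $S$, so both miss $S$. Hence there is $h(x)<\infty$ such that
\begin{equation}\label{eq:height}
|\im z-\im z'|\leq h(x)\quad\text{if $z,z'$ lie in the same strip and }\re z,\re z'\geq x.
\end{equation}

The next two lemmas record what we need about sets of non-escaping points.

\begin{Lemma}\label{lem:connected}
Let $C\subset\N$ be connected.
\begin{enumerate}
\item[(a)] The set $C$ lies in one strip, and every iterate of $E$ is injective on $C$.
\item[(b)] If $0\in C$, then $C\cap P=\emptyset$.
\item[(c)] If $C$ is closed, then $\overline{E(C)}\subset E(C)\cup\{0\}$. If moreover $C$ is unbounded and $E(C)$ is bounded, then $0\in\overline{E(C)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Each of the connected sets $C,E(C),E^2(C),\dots$ misses $E^{-1}(\gamma)$. So each lies in a strip, where $E$ is injective.

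(b) Suppose that $C$ contains $0$ and $E^j(0)$, with $j\geq1$. The union $\bigcup_{k\geq0}E^{jk}(C)\subset\N$ is connected, because consecutive terms intersect. It contains the finite set $O=\{E^{jk}(0):k\geq0\}$. But $E^j$ maps $O$ into $O\setminus\{0\}$, so it is not injective on $O$. This contradicts (a).

(c) By (a) and (\ref{eq:height}), the set $\{z\in C:s\leq|E(z)|\leq t\}$ is compact whenever $0<s<t<\infty$. Both claims follow.
\end{proof}

\begin{Lemma}\label{lem:compact}
If $L\subset\N$ is compact, then $\C\setminus L$ is connected.
\end{Lemma}

\begin{proof}
Otherwise $\C\setminus L$ has a bounded component $W$. Choose $n$ with $\gamma(1)\in E^n(W)$. The set $E^n(W)$ is open and bounded, so its boundary meets the unbounded curve $\gamma((0,\infty))\subset\I$. However, this boundary is contained in $E^n(\partial W)\subset E^n(L)\subset\N$.
\end{proof}

\section{Proof of Theorem A}

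We begin with the lemma on preimages.

\begin{Lemma}\label{lem:pullback}
Let $\Omega$ be a domain that contains $P$ and some circle centred at $0$. Then $E^{-n}(\Omega)$ is connected for every $n\geq0$.
\end{Lemma}

\begin{proof}
The preimage of the circle is a vertical line. Every point of $E^{-1}(\Omega)$ can be joined to this line within $E^{-1}(\Omega)$, by lifting a path in the domain $\Omega\setminus\{0\}$ that ends on the circle. So $E^{-1}(\Omega)$ is a domain. It contains $P$ and $0$, and therefore a small circle centred at $0$. Thus it satisfies the hypotheses again, and we conclude by induction.
\end{proof}

Suppose now that $\I$ is disconnected. Then $\I$ is covered by two open sets $U$ and $V$, both meeting $\I$, with $U\cap V\cap\I=\emptyset$. Since $\I$ is dense, $U\cap V=\emptyset$. Choose points $a\in U$ and $b\in V$ with finite orbits. They are separated by the closed set $\C\setminus(U\cup V)$. By Proposition~\ref{prop:known}(c), they are separated by a closed connected set $K\subset\N$.

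Put $K_n=\overline{E^n(K)}$, so that $K_{n+1}=\overline{E(K_n)}$. By Lemma~\ref{lem:connected}(c) and induction, every $K_n$ is a closed connected subset of $\N$. Fix a disc $D=\{|z|<r\}$ containing the orbits of $0$, $a$ and $b$, and let $M=r+h(-r)$.

\begin{Lemma}\label{lem:disc}
For every $n\geq0$, the set $E^n(K)$ meets $D$, and $|\im z|\leq M$ for all $z\in E^n(K)$ with $\re z\geq0$.
\end{Lemma}

\begin{proof}
The set $E^{-n}(D)$ contains $a$ and $b$, and it is connected by Lemma~\ref{lem:pullback}. So it meets $K$, which is the first claim. The second follows from (\ref{eq:height}), because $E^n(K)$ lies in one strip.
\end{proof}

\begin{Lemma}\label{lem:bounded}
Some $K_n$ is bounded.
\end{Lemma}

\begin{proof}
Suppose not. Choose $R_0\geq M+1$ so large that the sequence defined by $R_{j+1}=|\lambda|e^{R_j}$ increases to infinity. Each $E^n(K)$ is connected, is unbounded and meets $D$, so there is $z_n\in K$ with $|E^n(z_n)|=R_n$. We claim that
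\begin{equation}\label{eq:orbit}
R_j\leq|E^j(z_n)|\leq2R_j\qquad(0\leq j\leq n).
\end{equation}
This holds for $j=n$. If it holds for $j+1$, then the point $w=E^j(z_n)$ satisfies $R_j\leq\re w\leq R_j+\log2$. Lemma~\ref{lem:disc} now gives
\[
R_j\leq|w|\leq R_j+\log2+M\leq2R_j,
\]
which proves the claim.

In particular $|z_n|\leq2R_0$, so the sequence $(z_n)$ has an accumulation point $z$ in the closed set $K$. By (\ref{eq:orbit}), $|E^j(z)|\geq R_j$ for all $j$. Hence $z$ escapes, contrary to $K\subset\N$.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
Let $n$ be the least index for which $K_n$ is bounded. By Lemma~\ref{lem:compact}, $\Omega=\C\setminus K_n$ is a domain. As $K$ separates $a$ from $b$, it follows that $n\geq1$. Then $K_{n-1}$ is unbounded, so $0\in K_n$ by Lemma~\ref{lem:connected}(c), and hence $P\subset\Omega$ by Lemma~\ref{lem:connected}(b). The domain $\Omega$ also contains all large circles centred at $0$.

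By Lemma~\ref{lem:pullback}, $E^{-n}(\Omega)$ is a connected subset of $\C\setminus K$. It contains the dense set $\I$, so it meets every component of $\C\setminus K$. Therefore $\C\setminus K$ is connected, which contradicts the choice of $K$.
\end{proof}

\end{document}
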